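\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Wave Packet Density and Light Cones]{Wave Packet Density in Local Smoothing: A Short Proof via Light Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xiangyu Wang's wave packet density estimate for Fourier integral operators with positive conic curvature in even spatial dimensions $n\geq4$, in its full range of exponents. An application of Fubini's theorem and an $L^2$ bound on light cones replace the iterated two-ends algorithm, the hairbrush lemma, and the transverse slab estimate. We quote only the decoupling theorem of Bourgain and Demeter and the broad estimate of Schippa.
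\end{abstract}

\maketitle

\section{Introduction}

A wave can focus at one instant, but it cannot stay focused. Its spacetime $L^p$ norms should therefore obey better bounds than its norms at a fixed time. On a compact Riemannian manifold $(M,g)$ of dimension $n$, and for $2<p<\infty$, the sharp fixed-time bound costs $s_p=(n-1)(\frac12-\frac1p)$ derivatives \cite{SSS}. The local smoothing problem, which goes back to Sogge \cite{Sogge}, asks for which $p$ one has
\begin{equation}\label{eq:LS}
\|e^{it\sqrt{-\Delta_g}}f\|_{L^p(M\times[1,2])}\lesssim_\eps\|f\|_{L^p_{s_p-\frac1p+\eps}(M)}\qquad(\eps>0).
\end{equation}

The decoupling method of Wolff \cite{Wolff2000} and of Bourgain and Demeter \cite{BD}, carried over to manifolds by Beltran, Hickman, and Sogge \cite{BHS}, gives \eqref{eq:LS} for $p\geq2+4/(n-1)$. Examples of Minicozzi and Sogge \cite{MS} show that it can fail below $2+8/(3n-3)$ when $n$ is odd, and below $2+8/(3n-2)$ when $n$ is even. These obstructions are absent from Euclidean space, where OpenAI has announced the full conjecture \cite{OpenAI}. We make no use of that work.

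Gan, He, Li, and Wu \cite{GHLW} reached the Minicozzi--Sogge exponent in odd dimensions and came close to it in even dimensions. They deduce \eqref{eq:LS} from a stronger inequality, the \emph{wave packet density estimate}. Wang \cite{Wang} simplified part of their argument and, for even $n\geq4$, extended this inequality to
\[
p\geq p_*(n):=2+\frac{8}{3n-2-\frac4{n+1}}.
\]
As far as we know, this is the best known range, and Wang's proof is the simplest one available. It runs a version of the iterated algorithm of \cite{GHLW}. From that paper it also imports a hairbrush lemma, an $L^2$ estimate on slabs, refined decoupling, and the inductions for the narrow and one-end cases.

\subsection{A shorter proof in even dimensions}
We reprove Wang's theorem, stated below as Theorem~\ref{thm:main}. The only results we quote are the two deep theorems on which the earlier proof also rests: decoupling for the cone \cite{BD} and Schippa's broad estimate \cite{Schippa}. No lemma of \cite{GHLW} or \cite{Wang} is used.

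Here is the argument, with small powers of the scale $R$ suppressed. Let $u$ be a wave with energy $E$ and normalized density $1$. Let $X$ be a set on which $u$ is broad and $|u|\sim\alpha$, and put $A=\alpha^2|X|/E$. The desired bound $\alpha^p|X|\lesssim E$ says that $|X|\gtrsim A^{p/(p-2)}E$. For $p=p_*(n)$ this is a geometric mean of
\begin{equation}\label{eq:two-bounds}
|X|\gtrsim A^{\frac{3(n+2)}4}
\qquad\text{and}\qquad
|X|\gtrsim A^{\frac{n+2}2}E^{\frac{n+1}4}.
\end{equation}
The first bound is Schippa's estimate. For the second, take two transverse pieces $u_1,u_2$ of $u$ that are both large on $X$. Each plank $T$ of $u_2$ selects the short time interval in which it meets the most of $X$. Near that interval, induction on scales applies. On a part $Y$ of $X$ that is far from it, we can charge $|T\cap Y|$ to distant points of $X\cap T$. The planks through one such point form a light cone, on which the $L^2$ norm of $u_1$ is bounded by its energy. Fubini's theorem then gives
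\begin{equation}\label{eq:key-intro}
\alpha^2\sum_T|T\cap Y|^2\lesssim E|X|,
\end{equation}
and refined decoupling turns this into the second bound.

The algorithm of \cite{GHLW,Wang} is designed to make one family of wave packets broad and two-ended at the same time. We avoid it because the bounds \eqref{eq:two-bounds} concern the same \emph{set}, and so they may be proved with different functions. We also never sort the packets by amplitude, multiplicity, or shading, and we do not use the intermediate balls of radius $R^{1/2}$. The proof of \eqref{eq:key-intro} is Lemma~\ref{lem:cone} together with the display \eqref{eq:key}.

\subsection{Relation to earlier work}
The density, its behavior under rescaling, and the plan of combining refined decoupling, two ends, and Schippa's estimate are due to \cite{GHLW}. The exponent $p_*(n)$ and the numerology of the interpolation are Wang's. So is the idea of integrating $|u_1|^2$ over transverse planks \cite[Lemma~3.2]{Wang}; the first inequality in \eqref{eq:key} is a weighted version of it. Separating near from far packets, and counting along a light cone, come from Wolff's bilinear theorem \cite{Wolff2001}. Lemma~\ref{lem:cone} is a variable coefficient form of Tao's energy estimate on cones of opposite color \cite[Lemma~13.1]{Tao}. Refined decoupling appears in \cite{GIOW}, and for the present operators in \cite[Appendix~A]{GHLW}. We prove it, by the usual induction, in the weighted form introduced by Carbery, Iliopoulou, and Wang \cite[Theorem~4.1]{CIW}. The broad--narrow method is that of \cite{BG,Guth}, and the count of narrow caps is known from \cite{OW,Schippa}.

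Our contribution is the direct derivation of \eqref{eq:key-intro} and the resulting organization of the proof. We do not improve the exponent, and we do not revisit the counterexamples in the second half of \cite{Wang}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} states the theorem and sets up the standard tools, with proofs. Section~\ref{sec:proof} proves the theorem, first for phases close to a model and then in general.

\subsection*{Notation and parameters}
We write $a\lessapprox b$ if $a\lesssim_\eps R^\eps b$ for every $\eps>0$. An exponent written $O(1)$ depends only on $n$. The letter $C$ denotes a constant that may also depend on the bounds in the definitions, and $M$ is an arbitrarily large number. We put
\[
q=\frac{2(n+1)}{n-1},\qquad \bar p=\frac{2(3n+6)}{3n+2}.
\]

\subsection*{AI Declaration}
This paper, including its proofs, was written by Claude, an AI system.

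\section{Preliminaries and statement of the result}\label{sec:prelim}

\subsection{Wave packet density}
Write $z=(x,t)\in\R^{n+1}$, $x=(x',x_n)$, and $\xi=\eta(\om,1)\in\R^n$. Throughout, $\eta\sim1$ and $|\om|\lesssim1$. For $v=(v',v_n)\in\R^n$ and $0<s\leq1$, set
\[
|v|_{\om,s}=|v\cdot(\om,1)|+s|v'|.
\]
The unit ball of this norm is comparable to the box dual to the $s$-cap at $\om$. Clearly
\begin{equation}\label{eq:norms}
|v|_{\om_1,\sigma}\lesssim|v|_{\om,s}\lesssim\frac s\sigma|v|_{\om_1,\sigma}
\qquad(\sigma\leq s,\ |\om-\om_1|\lesssim s).
\end{equation}
For a real function $h(\om)$, let $\Gamma_h(\om)=\nabla_\xi(\eta h(\om))$. This is the vector with $\Gamma_h(\om)'=\nabla h(\om)$ and $\Gamma_h(\om)\cdot(\om,1)=h(\om)$. We call $h$ \emph{$R$-regular} if each of its derivatives of order at least two is $O(R)$. In that case Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\Gamma_h(\om)-\Gamma_h(\om_1)|_{\om,s}\lesssim Rs^2\qquad(|\om-\om_1|\lesssim s).
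\end{equation}

A \emph{wave packet} at scale $R$ with label $T=(\om_T,v_T)$ is a function $f_T$ with
\[
\wh{f_T}(\xi)=R^{\frac{n-1}4}e^{-iv_T\cdot\xi}\,\chi_T\bigl(\eta,R^{1/2}(\om-\om_T)\bigr),
\]
where $\chi_T$ lies in a fixed bounded subset of $C_c^\infty((0,\infty)\times\R^{n-1})$. We abbreviate $|v|_T=|v|_{\om_T,R^{-1/2}}$. If $h$ is $R$-regular, then
\begin{equation}\label{eq:decay}
\Bigl|\int e^{i\eta h(\om)}\wh{f_T}(\xi)\,d\xi\Bigr|
\lesssim_M R^{-\frac{n-1}4}\bigl(1+|\Gamma_h(\om_T)-v_T|_T\bigr)^{-M}.
\end{equation}
Indeed, put $\om=\om_T+R^{-1/2}\zeta$. Then $\eta h(\om)-\Gamma_h(\om_T)\cdot\xi$ has bounded derivatives in $(\eta,\zeta)$, so the integral is $R^{-(n-1)/4}$ times the Fourier transform of a bump function of $(\eta\zeta,\eta)$.

\begin{definition}
A \emph{test} at scale $R$, of aperture $s\in[R^{-1/2},1]$, is a set
\[
\{(\om,v):|\om-\om_0|\leq s,\ |v-v_0|_{\om_0,s}\leq Rs^2\}.
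\]
A \emph{packet sum} is an expansion $f=\sum_Tc_Tf_T$ in which each test of aperture $R^{-1/2}$ contains $O(1)$ labels. Its energy and its normalized density are
\[
E(f)=\sum_T|c_T|^2,\qquad
D(f)=\sup_{\text{tests}}\ \frac1{Rs^{n+1}}\sum_{T\text{ in the test}}|c_T|^2.
\]
\end{definition}

Neither quantity increases when packets are removed. By \eqref{eq:decay} and Schur's test, $\|f\|_2^2\lesssim E(f)$. The tests of smallest and largest aperture give
\begin{equation}\label{eq:extreme}
|c_T|^2\leq R^{-\frac{n-1}2}D,\qquad\text{and}\qquad E\lesssim RD\quad\text{if all }|v_T|\lesssim R.
\end{equation}
In the same way, $E\lesssim R^CD$ if the $|v_T|$ are bounded by a fixed power of $R$.

Every $f\in L^2$ with spectrum in $\{\eta\sim1,|\om|\lesssim1\}$ has a \emph{standard expansion}. Choose a real bump $\chi$ such that the squares of the functions $\chi_j(\xi)=\chi(\eta,R^{1/2}\om-j)$, $j\in\mathbb Z^{n-1}$, sum to $1$ on this region. Expand $\chi_j\wh f$ in a Fourier series on a box adapted to the support of $\chi_j$, multiply by $\chi_j$, and sum in $j$. The result is a packet sum with $c_T=C\langle f,f_T\rangle$ and $E(f)\sim\|f\|_2^2$. Using this expansion, we define the \emph{wave packet density} by
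\[
W(f,B_R^{n+1})^2=R^{1-n}D(f).
\]
This is the largest mean value of the packet energy over a test, since $v$ ranges over a box of dimensions $Rs^2\times Rs\times\dots\times Rs$.

\begin{lemma}[Change of scale]\label{lem:scale}
Let $f$ be a packet sum at scale $R$ with $|v_T|\leq R^C$, let $h$ be $R$-regular, and let $\wh g=e^{i\eta h(\om)}\wh f$. For $R^{1/2}\leq r\leq R$, the standard expansion of $g$ at scale $r$ satisfies $E(g)\lesssim E(f)$ and $D(g)\lessapprox D(f)$.
\end{lemma}

\begin{proof}
The first claim holds because $\|g\|_2=\|f\|_2$. For the second, fix $\eps>0$ and a test at scale $r$ with parameters $\om_0,v_0,s$. Let $\wh{g_T}=e^{i\eta h}\wh{f_T}$, and let $f_P$ be a standard packet at scale $r$. By the Fourier supports and \eqref{eq:decay}, we have $\langle g_T,f_P\rangle=O(R^{-M})$ unless
\[
|\om_T-\om_P|\lesssim r^{-1/2}\quad\text{and}\quad|v_T-\Gamma_h(\om_T)-v_P|_T\leq R^\eps.
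\]
Call $T$ relevant if this holds for some $P$ in the test. Applying the first claim to the sum of the relevant packets, we get
\[
\sum_{P\text{ in the test}}|c_P|^2\lesssim\sum_{T\text{ relevant}}|c_T|^2+R^{-M}E(f).
\]
Put $\sigma=s(r/R)^{1/2}\in[R^{-1/2},s]$. The relevant $\om_T$ lie within $O(s)$ of $\om_0$, hence in $O((s/\sigma)^{n-1})$ balls of radius $\sigma$. If $\om_T$ lies in the ball centered at $\om_1$, then \eqref{eq:norms} and \eqref{eq:taylor} give
\[
|v_T-\Gamma_h(\om_1)-v_0|_{\om_1,\sigma}\lesssim R^\eps\sigma R^{1/2}+R\sigma^2+rs^2\lesssim R^\eps\cdot R\sigma^2.
\]
Thus $R^{O(\eps)}(s/\sigma)^{n-1}$ tests at scale $R$, of aperture $\sigma$, contain all the relevant labels. Their total energy is at most $R^{O(\eps)}(s/\sigma)^{n-1}R\sigma^{n+1}D(f)=R^{O(\eps)}rs^{n+1}D(f)$.
\end{proof}

\begin{remark}\label{rem:other}
The density in \cite[Definition~4.1]{GHLW} and \cite{Wang} is defined by the same averages, but with a different choice of packets. This choice does not matter. The proof above uses three properties of the pieces $c_Tf_T$: they are almost orthogonal, each has spectrum in an $O(R^{-1/2})$-cap, and each decays rapidly away from its base box. With $h=0$ and $r=R$, it therefore bounds our density by that of any decomposition with these properties. Enlarging the base boxes by $R^{\delta_0}$, with $\delta_0\ll\eps$, costs only $R^{O(\delta_0)}$. In this comparison we neglect rapidly decaying tails, including those of packets that miss $B_R^{n+1}$, as is done throughout \cite{Wang}.
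\end{remark}

\subsection{Statement of the result}
Let $\mathbb A=\{\frac12\leq|\xi|\leq1,\ |\xi'|\leq\xi_n\}$, and consider
\[
\mathcal F^\lambda f(z)=\int e^{i\lambda\phi(z/\lambda;\xi)}a(z/\lambda;\xi)\wh f(\xi)\,d\xi.
\]
Here $\phi$ and $a$ are smooth for $|z|\leq1$ and $\xi_n>0$, and $\phi$ is real and homogeneous of degree one in $\xi$. As usual we normalize $\phi(0;\xi)=0$, by absorbing a unimodular factor into $\wh f$ before the wave packet decomposition. For $\xi\in\mathbb A$ we assume:
\begin{enumerate}
\item[(H1)] $|\det\partial^2_{x\xi}\phi(0;\xi)|\gtrsim1$;
\item[(H2)] the cone $\xi\mapsto\partial_z\phi(0;\xi)$ has $n-1$ principal curvatures of the same sign and of size $\gtrsim1$.
\end{enumerate}
This includes the normalized operators of type $\mathbf1$ in \cite{GHLW,Wang}.

\begin{theorem}[{Wang \cite[Theorem~2.3]{Wang}}]\label{thm:main}
Let $n\geq4$ be even, $p\geq p_*(n)$, and $\eps>0$. If $1\leq R\leq\lambda^{1-\eps}$ and $f\in\mathcal S(\R^n)$ has spectrum in $\mathbb A$, then
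\[
\|\mathcal F^\lambda f\|_{L^p(B_R^{n+1})}\lesssim_\eps R^{(n-1)(\frac12-\frac1p)+\eps}\|f\|_2^{2/p}\,W(f,B_R^{n+1})^{1-2/p}.
\]
The constant depends on $\phi$ and $a$ only through the constants in \textup{(H1)} and \textup{(H2)} and bounds for finitely many derivatives.
\end{theorem}

In our notation the right side is comparable to $R^\eps(ED^{p/2-1})^{1/p}$.

\subsection{Waves and Lorentz rescaling}
Fix $0<\kappa<1/10$. Until Section~\ref{sec:general} we work with phases $\eta\varphi(z,\om)$, where
\begin{equation}\label{eq:phase}
\varphi=\varphi_0+R^{1-\kappa}\cE(z/R,\om),\qquad\varphi_0(z,\om)=x_n+x'\cdot\om+\tfrac12t|\om|^2,
\end{equation}
and $\cE$ is real, with each derivative bounded on $\R^{n+1}\times\R^{n-1}$. If $\cE$ is given only near the region of interest, we multiply it by a cutoff. A \emph{wave} at scale $R$ is a function
\[
u(z)=\int e^{i\eta\varphi(z,\om)}\wh f(\xi)\,d\xi=\sum_Tc_Tu_T(z)
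\]
on a slab $\Omega=\{|t|\leq CR\}$, where $f$ is a packet sum with $|v_T|\leq R^C$. We write $E$ and $D$, or $E(u)$ and $D(u)$, for the energy and density of $f$. The constants and derivative bounds in these definitions, other than $\kappa$, are called the \emph{data}. Implicit constants may depend on the data, and $R$ is assumed to be large in terms of them.

We use two small powers of $R$, to be chosen in Section~\ref{sec:interpolation}:
\[
J=R^\delta,\qquad K=R^{\delta'},\qquad0<\delta'\leq\delta\leq\kappa/10.
\]
A \emph{cap} $\tau$ is a cube of side $K^{-1}$ from a fixed grid in $\R^{n-1}$, and $u_\tau=\sum_{\om_T\in\tau}c_Tu_T$. Caps are \emph{separated} if their mutual distances are at least $C_1K^{-1}$, where $C_1$ is large in terms of the data.

Put $\Gamma(z,\om)=\Gamma_{\varphi(z,\cdot)}(\om)$. As a function of $x$, this is a small $C^1$ perturbation of a translation. Define
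\[
d_T(z)=|\Gamma(z,\om_T)-v_T|_T
=|\varphi(z,\om_T)-v_T\cdot(\om_T,1)|+R^{-1/2}|\nabla_\om\varphi(z,\om_T)-v_T'|,
\]
a function with Lipschitz constant $O(1)$. We also write $T$ for the \emph{plank} $\{z\in\Omega:d_T(z)\leq J\}$. By \eqref{eq:taylor}, for $z\in\Omega$ and $L\geq1$ there are $O(L^n)$ labels with $d_T(z)\leq L$ and with $\om_T$ in a given ball of radius $R^{-1/2}$. Hence \eqref{eq:decay}, the Cauchy--Schwarz inequality, and \eqref{eq:extreme} give
\begin{equation}\label{eq:trivial}
|u|^2\lesssim\sum_T|c_T|^2(1+d_T)^{-M}\lesssim D,\qquad\int_\Omega|u|^2\lesssim R^{\frac{n+1}2}E.
\end{equation}

An error is \emph{negligible} if it is $O(R^{-M}E^{1/2})$ for every $M$. For example, $c_Tu_T$ is negligible outside $T$. When $|x|$ exceeds a fixed power of $R$, we have $|u|\lesssim|x|^{-M}E^{1/2}$, so all integrals may be restricted to sets of volume $R^C$. Since $E\lesssim R^CD$, negligible errors are then harmless, and we mention them only when their absorption needs a comment.

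\begin{lemma}[Lorentz rescaling]\label{lem:lorentz}
Let $s=K^{-1}$, and let $u$ be a wave with all $\om_T$ in one cap. There are a wave $\wt u=\sum c_T\wt u_T$ at scale $\wt R=Rs^2$, with data depending only on those of $u$, and a diffeomorphism $z\mapsto\wt z$, with $\wt t=s^2t$ and Jacobian $\sim s^{n+1}$, such that
\[
u(z)=s^{\frac{n-1}2}\wt u(\wt z),\qquad d_T(z)=\wt d_T(\wt z),\qquad E(\wt u)=E(u),\qquad D(\wt u)\leq s^{n-1}D(u).
\]
\end{lemma}

\begin{proof}
Let $\om_0$ be the center of the cap. The substitution $\om=\om_0+s\wt\om$, with $\eta$ fixed, is linear in $\xi$ and has determinant $s^{n-1}$. The dual map is $\wt v=(sv',v\cdot(\om_0,1))$, and $|\wt v|_{\wt\om,\sigma}=|v|_{\om,s\sigma}$. The substitution turns each packet at scale $R$ into $s^{-(n-1)/2}$ times a packet at scale $\wt R$. Tests of aperture $\sigma$ at scale $\wt R$ correspond to tests of aperture $s\sigma$ at scale $R$, and $R(s\sigma)^{n+1}=s^{n-1}\wt R\sigma^{n+1}$. This gives the four stated relations, with the phase $\wt\varphi(\wt z,\wt\om)=\varphi(z,\om)$, where we take
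\[
\wt z=\bigl(s\nabla_\om\varphi(z,\om_0),\ \varphi(z,\om_0),\ s^2t\bigr).
\]
This map has Jacobian $\sim s^{n+1}$, and $z/R$ is a function of $\wt z/\wt R$ whose derivatives of positive order are bounded. By Taylor's formula,
\[
\wt\varphi(\wt z,\wt\om)=\varphi_0(\wt z,\wt\om)+\wt RR^{-\kappa}\int_0^1(1-y)\bigl\langle\nabla_\om^2\cE(z/R,\om_0+ys\wt\om)\wt\om,\wt\om\bigr\rangle\,dy.
\]
Since $R^{-\kappa}\leq\wt R^{-\kappa}$, this has the form \eqref{eq:phase} at scale $\wt R$.
\end{proof}

\subsection{Decoupling and refined decoupling}
The cone $\eta(\om,1,|\om|^2/2)$ is a rotation of the light cone, so the following is the first of our two quoted results.

\begin{theorem}[{Bourgain--Demeter \cite[Theorem~1.2]{BD}}]\label{thm:BD}
Let $2\leq p\leq q$. Suppose that, for each cap $\tau$, the function $F_\tau$ has spectrum within $O(K^{-2})$ of $\{\eta(\om,1,|\om|^2/2):\eta\sim1,\ \om\in2\tau\}$. Then $\|\sum_\tau F_\tau\|_p^2\lesssim_\eps K^\eps\sum_\tau\|F_\tau\|_p^2$.
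\end{theorem}

In $z$, the derivatives of order $j$ of $e^{i\eta R^{1-\kappa}\cE(z/R,\om)}$ are $O(R^{-\kappa j})$, and $K^2\leq R^{\kappa/5}$. Convolving this factor with a mollifier at scale $K^2$, whose Fourier transform has compact support and equals $1$ near the origin, changes it by $O(R^{-M})$. So $u_\tau$ has the spectrum required in Theorem~\ref{thm:BD}, up to a negligible error. Let $B$ be a cube of side $K^2$. Multiplying by a Schwartz function adapted to $B$, with spectrum in $B(0,K^{-2})$, we obtain
\begin{equation}\label{eq:local-dec}
\|u\|_{L^p(B)}^2\lesssim_\eps R^\eps\sum_\tau\|u_\tau\|_{L^p(R^\eps B)}^2\qquad(2\leq p\leq q,\ \eps>0),
\end{equation}
again up to a negligible error. When we sum over $B$, the dilates $R^\eps B$ have overlap $R^{O(\eps)}$. They lie in a slightly wider slab, which only changes the data.

\begin{lemma}[Refined decoupling]\label{lem:refined}
For every wave $u$ and every measurable $Y\subset\Omega$,
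\[
\Bigl(\int_Y|u|^2\Bigr)^{\frac{n+1}2}\lessapprox E^{\frac{n-1}2}\sum_T|c_T|^2\bigl(|T\cap Y|+R^{-2n}|Y|\bigr).
\]
\end{lemma}

\begin{proof}
Define $S_u^2=R^{-\frac{n-1}2}\sum_T|c_T|^2(1+J^{-1/2}d_T)^{-4n/\delta}$. We claim that
\begin{equation}\label{eq:refined}
\int_\Omega|u|^qS_u^{2-q}\lessapprox RE.
\end{equation}
H\"older's inequality then gives $(\int_Y|u|^2)^{(n+1)/2}\lessapprox(RE)^{(n-1)/2}\int_YS_u^2$. This proves the lemma, since the weight attached to $T$ is at most $R^{-2n}$ outside $T$.

Let $b$ be the infimum of the numbers $b'\geq0$ such that, for every choice of the data, the integral in \eqref{eq:refined} is $O(R^{1+b'}E)$. By \eqref{eq:trivial} we have $|u|^qS_u^{2-q}\lesssim R|u|^2$. So $b$ is finite, and we may restrict to $|x|\leq R^C$. There $S_u^2\gtrsim R^{-C}E$, which allows us to discard negligible errors.

In this proof take $K=J^{1/10}$, and write $S_\tau=S_{u_\tau}$, so that $S_u^2=\sum_\tau S_\tau^2$. For small $\eps$, each $S_\tau$ is comparable on $R^\eps B$ to its value at the center $z_B$. By H\"older's inequality in $\tau$,
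\[
\Bigl(\sum_\tau\|u_\tau\|_{L^q(R^\eps B)}^2\Bigr)^{q/2}\leq S_u(z_B)^{q-2}\sum_\tau S_\tau(z_B)^{2-q}\int_{R^\eps B}|u_\tau|^q.
\]
Combining this with \eqref{eq:local-dec} and summing over $B$, we find
\[
\int|u|^qS_u^{2-q}\lessapprox\sum_\tau\int|u_\tau|^qS_\tau^{2-q}.
\]
Now apply Lemma~\ref{lem:lorentz} to $u_\tau$. Since $\wt R^\delta\leq R^\delta$, we have $S_\tau(z)\geq s^{(n-1)/2}S_{\wt u}(\wt z)$. The term with index $\tau$ is therefore
\[
\lessapprox s^{n-1}s^{-(n+1)}\wt R^{1+b}E(u_\tau)=R\,\wt R^{\,b}E(u_\tau).
\]
Since $\wt R=R^{1-\delta/5}$, summing in $\tau$ gives $b\leq(1-\delta/5)b$. Hence $b=0$.
\end{proof}

\subsection{The broad estimate}
Our second quoted result concerns the operators
\[
\mathcal T^\lambda g(z)=\int e^{i\lambda\phi(z/\lambda;\xi)}a(z/\lambda;\xi)g(\xi)\,d\xi,\qquad z\in\R^{n+1},
\]
with $(\phi,a)$ \emph{reduced} in the sense of \cite{Schippa}. This is a quantitative normalization. It holds for a suitable fixed bump function $a$ and all homogeneous phases sufficiently close to $\eta\varphi_0$ in $C^m$, where $m$ is large. Let $G(z;\xi)$ be the normal to the cone $\xi\mapsto\partial_z\phi(z;\xi)$, and decompose $g=\sum g_\sigma$ over sectors $\sigma$ of aperture $K^{-1}$.

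\begin{theorem}[{Schippa \cite[Theorem~1.2]{Schippa}}]\label{thm:Schippa}
Let $2\leq k\leq n+1$, $p_k=\frac{2(n+k+1)}{n+k-1}$, and $\eps>0$. There are $N$ and $C_\eps$ such that, for all reduced $(\phi,a)$ and all $K,\lambda\geq1$,
\[
\sum_B\ \min_{V_1,\dots,V_N}\ \max_\sigma\int_B|\mathcal T^\lambda g_\sigma|^{p_k}\lesssim_\eps K^{C_\eps}\lambda^\eps\|g\|_2^{p_k}.
\]
Here $B$ runs over a boundedly overlapping cover by balls of radius $K^2$ with centers $z_B$, the $V_i$ are subspaces of $\R^{n+1}$ of dimension $k-1$, and the maximum is over those $\sigma$ for which $\angle(G(z_B/\lambda;\xi),V_i)>K^{-2}$ for all $\xi\in\sigma$ and all $i$.
\end{theorem}

\begin{lemma}\label{lem:broad}
Let $n\geq4$ be even and $\eps>0$. There is a constant $C_\eps$, independent of the data, with the following property. Let $u$ be a wave whose caps are separated, and tile $B_{CR}^{n+1}$ by cubes $B$ of side $K^2$. Then there are sets $\cN(B)$, each consisting of $O_\eps(K^{n/2-1})$ caps, such that
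\[
\sum_B\int_B\Bigl|\sum_{\tau\notin\cN(B)}u_\tau\Bigr|^{\bar p}\lesssim_\eps K^{C_\eps}R^\eps E^{\bar p/2}.
\]
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:Schippa} with $k=(n+4)/2$, $\lambda\sim R$, and $g=\wh f$. Then $p_k=\bar p$, and the phase \eqref{eq:phase} is reduced because $R$ is large. To place all supports in a region where $a$ is constant, we first split the range of $\eta$ into $O(1)$ parts and dilate $\eta,\om,z$ by fixed factors that preserve $\eta\varphi_0$. This affects only constants.

By separation, each sector $\sigma$ meets the spectrum of at most one $f_\tau$. So $u_\tau$ is a sum of $O(1)$ of the functions $\mathcal T^\lambda g_\sigma$. Cover $B$ by $O(1)$ of the balls in the theorem. Put $\tau$ in $\cN(B)$ if one of its sectors is excluded from the maximum, for one of these balls, by the minimizing subspaces. The estimate follows from the triangle inequality, at a cost of $K^{O(1)}$.

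It remains to count the caps excluded by one subspace $V$. Up to an angle $O(R^{-\kappa})$, the normal $G$ is parallel to $(P(\om),1)$, where $P(\om)=(-\om,|\om|^2/2)$. So for each excluded $\tau$ there are a direction $\om_\tau$ within $O(K^{-1})$ of $\tau$ and a point $y_\tau$ in the plane $\Pi=\{y:(y,1)\in V\}$, of dimension $n/2$, with $|y_\tau-P(\om_\tau)|\lesssim K^{-2}$. For another excluded cap $\tau_1$,
\[
(y_{\tau_1}-y_\tau)\cdot(\om_\tau,1)=\tfrac12|\om_{\tau_1}-\om_\tau|^2+O(K^{-2})>0,
\]
because $C_1$ is large. Thus every $y_\tau$ is a vertex of the convex hull of these points, which is a bounded subset of $\Pi$. The balls in $\Pi$ of radius $K^{-1}$ about the $y_\tau$ are disjoint, and at least half of each lies outside the hull. By Steiner's formula, the points outside the hull and within $K^{-1}$ of it have volume $O(K^{-1})$. So there are $O(K^{n/2-1})$ such caps.
\end{proof}

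\section{Simplification: proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $n\geq4$ be even. Sections~\ref{sec:cone}--\ref{sec:interpolation} prove the following.

\begin{proposition}\label{prop:model}
For $p\geq p_*(n)$, every wave satisfies $\int_\Omega|u|^p\lessapprox ED^{p/2-1}$.
\end{proposition}

Since $|u|\lesssim D^{1/2}$, it suffices to take $p=p_*(n)$. Let $\beta$ be the infimum of the numbers $b\geq0$ such that, for every choice of the data, $\int_\Omega|u|^p\lesssim R^bE$ whenever $D\leq1$. It is finite by \eqref{eq:trivial}. By homogeneity, all waves at all scales satisfy
\begin{equation}\label{eq:hyp}
\int_\Omega|u|^p\lessapprox R^\beta ED^{p/2-1}.
\end{equation}
We must show that $\beta=0$.

\subsection{An \texorpdfstring{$L^2$}{L2} estimate on light cones}\label{sec:cone}
The next lemma holds because two points of a light cone cannot be joined by a light ray transverse to it.

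\begin{lemma}\label{lem:cone}
Let $u$ be a wave, let $\tau_1,\tau_2$ be separated caps, and let $z_0\in\Omega$. Then
\[
\sum_{\om_T\in\tau_2,\ T\ni z_0}\ \int_{T\cap\{|t-t_0|\geq R/J\}}|u_{\tau_1}|^2\lesssim J^{O(1)}E.
\]
\end{lemma}

\begin{proof}
We treat the region $t\geq t_0+R/J$. The other region is handled by changing the signs of $t-t_0$ and of the functions $h_z$ below. Let $\Sigma$ be the part of this region that is covered by the planks in the sum. For $z\in\Sigma$ put $h_z(\om)=\varphi(z,\om)-\varphi(z_0,\om)$. Then
\[
\nabla^2h_z=(t-t_0)I+O(R^{1-\kappa})\geq\frac R{2J}I.
\]
If $T$ contains both $z$ and $z_0$, then
\begin{equation}\label{eq:on-plank}
|h_z(\om_T)|\leq2J,\qquad|\nabla h_z(\om_T)|\leq2JR^{1/2}.
\end{equation}
Convexity has two consequences. First, the directions of all such $T$ lie in a ball of radius $8J^2R^{-1/2}$. So the planks in the sum have overlap $J^{O(1)}$ on $\Sigma$. Second,
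\begin{equation}\label{eq:lower}
h_z(\om)\geq-2J-\max_{y\geq0}\Bigl(2JR^{1/2}y-\frac R{4J}y^2\Bigr)\geq-6J^3\qquad\text{for every }\om.
\end{equation}
By the first, it suffices to prove $\int_\Sigma|u_{\tau_1}|^2\lesssim J^{O(1)}E$.

Let $z_1,z_2\in\Sigma$ with $t_1\leq t_2$, and put
\[
\rho=|z_2-z_1|,\qquad h=h_{z_2}-h_{z_1}=\varphi(z_2,\cdot)-\varphi(z_1,\cdot).
\]
Fix $\om\in3\tau_1$ and let $\Delta=|\Gamma_h(\om)|\sim|h(\om)|+|\nabla h(\om)|$. We claim that
\begin{equation}\label{eq:triangle}
\rho\lesssim K^2(\Delta+J^3).
\end{equation}
In $C^2$ we have $h=\varphi_0(z_2-z_1,\cdot)+O(R^{-\kappa}\rho)$. In particular $\rho\lesssim\Delta+(t_2-t_1)$. Choose a plank $T$ from the sum that contains $z_2$. Then \eqref{eq:on-plank} for $z_2$ and \eqref{eq:lower} for $z_1$ give $h(\om_T)\leq8J^3$. On the other hand $|\om_T-\om|\geq K^{-1}$, so Taylor's formula at $\om$ gives
\[
h(\om_T)\geq\tfrac12K^{-2}(t_2-t_1)-C\Delta-CR^{-\kappa}\rho.
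\]
Hence $\rho\lesssim K^2(\Delta+J^3+R^{-\kappa}\rho)$, and \eqref{eq:triangle} follows since $K^2R^{-\kappa}$ is small.

Let $\psi$ be a real bump function adapted to $\{\eta\sim1,\ \om\in3\tau_1\}$ and equal to $1$ on the spectrum of $f_{\tau_1}$. Consider the operator $Ug=\int e^{i\eta\varphi}\psi g\,d\xi$ from $L^2(\R^n)$ to $L^2(\Sigma)$. The kernel of $UU^*$ at $(z_2,z_1)$ is
\[
\int e^{i\eta h(\om)}\psi(\xi)^2\,d\xi,
\]
and it is bounded. All derivatives of its phase are $O(\rho)$. If $\rho\geq J^6$, then \eqref{eq:triangle} shows that the gradient of the phase is $\gtrsim K^{-2}\rho$, so each integration by parts gains a factor $K^4/\rho\leq\rho^{-1/3}$. The kernel is then $O(\rho^{-n-2})$. Schur's test gives $\|U\|^2\lesssim J^{6(n+1)}$, and $u_{\tau_1}=U\wh{f_{\tau_1}}$ on $\Sigma$.
\end{proof}

\subsection{A one-step two-ends argument}\label{sec:two-ends}
We first record what \eqref{eq:hyp} gives on a cap and on a short time interval.

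\begin{lemma}\label{lem:induction}
Let $u$ be a wave with $D\leq1$. For every cap $\tau$, and every interval $I\subset[-CR,CR]$ of length $r=R/J$,
\begin{align}
\int_\Omega|u_\tau|^p&\lessapprox K^{2-(n-1)(p-2)}(R/K^2)^\beta E(u_\tau),\label{eq:cap}\\
\int_{\R^n\times I}|u|^p&\lessapprox(R/J)^\beta E.\label{eq:slab}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:cap}, apply \eqref{eq:hyp} to the wave of Lemma~\ref{lem:lorentz}. The resulting power of $s=K^{-1}$ is
\[
\tfrac{n-1}2p-(n+1)+(n-1)\bigl(\tfrac p2-1\bigr)=(n-1)(p-2)-2.
\]

For \eqref{eq:slab}, tile $\R^n\times I$ by cubes $Q$ of side $r$. On $Q$ we may replace $u$ by the sum $u_Q$ of the packets whose planks meet $Q$. The time slices of a plank have diameter $O(JR^{1/2})\leq r$ and move with bounded speed. So each plank meets $O(1)$ of the cubes, and $\sum_QE(u_Q)\lesssim E$. Let $z_0$ be the center of $Q$. For $|z|\lesssim r$, the function $\varphi(z_0+z,\om)-\varphi(z_0,\om)$ has the form \eqref{eq:phase} at scale $r$, because
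\[
R^{1-\kappa}\bigl(\cE((z_0+z)/R,\om)-\cE(z_0/R,\om)\bigr)=rR^{-\kappa}\cE_1(z/r,\om)
\]
with $\cE_1$ bounded in every $C^m$. Apply Lemma~\ref{lem:scale} with $h=\varphi(z_0,\cdot)$, and discard the new packets with $|v_P|\geq Cr$, whose sum is negligible on $Q$. This represents $u_Q(z_0+z)$ on $Q$ as a wave at scale $r$, with energy $\lesssim E(u_Q)$ and density $\lessapprox1$. Now use \eqref{eq:hyp} and sum over $Q$.
\end{proof}

\begin{proposition}\label{prop:two-ends}
Let $u$ be a wave with $D\leq1$, and let $\tau_1,\tau_2$ be separated caps. Suppose that $|u_{\tau_1}|,|u_{\tau_2}|\geq\alpha>0$ on a set $X\subset B_{CR}^{n+1}$ of positive measure, and put $A=\alpha^2|X|/E$. Then
\begin{equation}\label{eq:alternative}
\alpha^p|X|\lessapprox(R/J)^\beta E
\qquad\text{or}\qquad
|X|\gtrsim J^{-O(1)}A^{\frac{n+2}2}E^{\frac12}R^{\frac{n-1}4}.
\end{equation}
\end{proposition}

\begin{proof}
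Divide $[-CR,CR]$ into intervals $I$ of length $R/J$, and let $X_I=X\cap(\R^n\times I)$. For each plank $T$ with $\om_T\in\tau_2$, choose an interval $I(T)$ that maximizes $|T\cap X_I|$. Say that $T$ is \emph{near} $I$ if $I(T)$ is equal or adjacent to $I$, and \emph{far} from $I$ otherwise. This splits $u_{\tau_2}=u_I^{\rm near}+u_I^{\rm far}$ for every $I$.

Suppose that $|u_I^{\rm near}(z)|\geq\alpha/2$ for at least half of the points $z\in X$, where $I$ is the interval containing $t$. Each plank is near at most three intervals, so \eqref{eq:slab} gives
\[
\alpha^p|X|\lesssim\sum_I\int_{\R^n\times I}|u_I^{\rm near}|^p\lessapprox(R/J)^\beta\sum_IE(u_I^{\rm near})\leq3(R/J)^\beta E.
\]

Otherwise there are an interval $I$ and a set $Y\subset X_I$ such that $|Y|\gtrsim|X|/J$ and $|u_I^{\rm far}|\geq\alpha/2$ on $Y$. In the rest of the proof, $T$ runs over the planks that are far from $I$. For these, $|T\cap Y|\leq|T\cap X_{I(T)}|$, and the times in $I(T)$ and $I$ differ by at least $R/J$. By Fubini's theorem and Lemma~\ref{lem:cone},
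\begin{equation}\label{eq:key}
\begin{aligned}
\alpha^2\sum_T|T\cap Y|^2
&\leq\sum_T|T\cap X_{I(T)}|\int_{T\cap Y}|u_{\tau_1}|^2\\
&\leq\int_X\Bigl(\sum_{T\ni z_0}\int_{T\cap\{|t-t_0|\geq R/J\}}|u_{\tau_1}|^2\Bigr)dz_0
\lesssim J^{O(1)}E|X|.
\end{aligned}
\end{equation}
By \eqref{eq:extreme}, $\sum|c_T|^4\leq R^{-(n-1)/2}E$. The Cauchy--Schwarz inequality therefore gives
\[
\sum_T|c_T|^2|T\cap Y|\lesssim J^{O(1)}R^{-\frac{n-1}4}E\,\alpha^{-1}|X|^{1/2}.
\]
The right side also bounds $R^{-2n}E|Y|$, since $\alpha\lesssim1$ and $|X|\lesssim R^{n+1}$. So Lemma~\ref{lem:refined}, applied to $u_I^{\rm far}$ on $Y$, yields
\[
(\alpha^2|X|)^{\frac{n+1}2}\lesssim J^{O(1)}E^{\frac{n+1}2}R^{-\frac{n-1}4}\alpha^{-1}|X|^{1/2}.
\]
Substituting $\alpha^2=AE/|X|$ gives the second alternative.
\end{proof}

\subsection{Interpolation}\label{sec:interpolation}
We now prove Proposition~\ref{prop:model}. Suppose that $\beta>0$. Choose $\delta\leq\kappa/10$ small in terms of $n$ and $\beta$. Let $C_\delta$ be the constant of Lemma~\ref{lem:broad} with $\eps=\delta$, and then choose $\delta'$ small in terms of $n,\beta,\delta,C_\delta$. In particular $K^{C_\delta}\leq J$. These choices do not depend on the data.

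Let $u$ be a wave with $D\leq1$. On a plank $T$ we have $|x-v_T|\lesssim R$, and translating $x$ and all the $v_T$ by the same vector preserves the class of waves. After cutting $\Omega$ into boxes of diameter $O(R)$, we may therefore assume that all $|v_T|\lesssim R$ and integrate only over $B_{CR}^{n+1}$. Then $E\lesssim R$ by \eqref{eq:extreme}. Splitting $u$ into $O(1)$ waves, we may also assume that its caps are separated.

\emph{The narrow part.} On each cube $B$ of Lemma~\ref{lem:broad}, put $u^{\rm nar}=\sum_{\tau\in\cN(B)}u_\tau$. Since $p\leq q$, we may use \eqref{eq:local-dec}, followed by H\"older's inequality over the $O(K^{n/2-1})$ caps of $\cN(B)$. Summing over $B$ and applying \eqref{eq:cap}, we get
\[
\int|u^{\rm nar}|^p+\sum_\tau\int|u_\tau|^p\lessapprox K^{(\frac n2-1)(\frac p2-1)}K^{2-(n-1)(p-2)}(R/K^2)^\beta E\leq(R/K^2)^\beta E.
\]
The last step holds because $2-(p-2)(3n-2)/4\leq0$. This controls the integral of $|u|^p$ outside the set
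\[
Z=\bigl\{z\in B_{CR}^{n+1}:|u|>2|u^{\rm nar}|\ \text{ and }\ |u|>2\max_\tau|u_\tau|\bigr\}.
\]

\emph{The broad part.} At each point of $Z$ we have $|u-u^{\rm nar}|\geq|u|/2$, and the two largest terms $|u_\tau|$ are both $\gtrsim K^{1-n}|u|$. By \eqref{eq:trivial}, $|u|\lesssim1$, and the set where $|u|\leq R^{-C}$ contributes $O(E)$ if $C$ is large. There remain $O(\log R)$ dyadic values of $|u|$ and $K^{O(1)}$ pairs of caps. Hence there are $\alpha>0$, distinct caps $\tau_1,\tau_2$, and a set $X\subset Z$ such that
\[
\int_Z|u|^p\lessapprox E+K^{O(1)}\alpha^p|X|,\qquad
|u_{\tau_1}|,\ |u_{\tau_2}|,\ |u-u^{\rm nar}|\geq\alpha\quad\text{on }X.
\]
We may assume that $|X|>0$. Put $A=\alpha^2|X|/E$. Lemma~\ref{lem:broad} gives $\alpha^{\bar p}|X|\lesssim J^2E^{\bar p/2}$. Since $\bar p/(\bar p-2)=3(n+2)/4$, this means that
\begin{equation}\label{eq:first}
|X|\gtrsim J^{-O(1)}A^{\frac{3(n+2)}4}.
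\end{equation}
By Proposition~\ref{prop:two-ends} and the bound $E\lesssim R$, either $\alpha^p|X|\lessapprox(R/J)^\beta E$, or
\begin{equation}\label{eq:second}
|X|\gtrsim J^{-O(1)}A^{\frac{n+2}2}E^{\frac{n+1}4}.
\end{equation}
In the latter case, take the geometric mean of \eqref{eq:first} and \eqref{eq:second} with weights $\frac{n-3}{n+1}$ and $\frac4{n+1}$. For $p=p_*(n)$,
\[
\frac{n-3}{n+1}\cdot\frac{3(n+2)}4+\frac4{n+1}\cdot\frac{n+2}2=\frac{(n+2)(3n-1)}{4(n+1)}=\frac p{p-2}.
\]
Thus $|X|\gtrsim J^{-O(1)}A^{p/(p-2)}E$, and
\[
\alpha^p|X|=E\,\Bigl(\frac{A^{p/(p-2)}E}{|X|}\Bigr)^{\frac p2-1}\lesssim J^{O(1)}E.
\]

\emph{Conclusion.} Altogether,
\[
\int|u|^p\lessapprox\bigl(K^{-2\beta}R^\beta+K^{O(1)}J^{-\beta}R^\beta+J^{O(1)}\bigr)E.
\]
By the choice of $\delta$ and $\delta'$, each term in parentheses is at most $R^{\beta-c}$, with $c>0$ independent of the data. This contradicts the definition of $\beta$ and proves Proposition~\ref{prop:model}. \qed

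\subsection{General phases}\label{sec:general}
It remains to deduce Theorem~\ref{thm:main}. We may assume that $\eps$ is small. Let $\kappa=c\eps$, with $c=c(n)\leq1/3$ small, and put $s=R^{-\kappa}$ and $\wt R=Rs^2$. We can afford to lose a factor $s^{-O(1)}$ in the $L^p$ norm. The hypothesis $R\leq\lambda^{1-\eps}$ gives $R/\lambda\leq R^{-\eps}\leq s^3$.

Take the standard expansion of $f$. After a cutoff, expand $a$ in a Fourier series in $\xi$. Its coefficients decay rapidly, uniformly in $z$, and each term translates all the $v_T$ by one vector, which changes neither $E$ nor $D$. So we may assume that $a=1$. Put $\varphi(z,\om)=\lambda\phi(z/\lambda;(\om,1))$. Since $\phi(0;\cdot)=0$, all derivatives of $\varphi(z,\cdot)$ are $O(R)$ for $|z|\lesssim R$. By \eqref{eq:decay}, the packets with $|v_T|\geq CR$ contribute $O(R^{-M}\max|c_T|)$ on $B_R^{n+1}$. They can be discarded, because $\max|c_T|^2\leq\min(E,D)$. The same bounds prove the theorem for bounded $R$, so let $R$ be large. By the triangle inequality, we may assume that all $\om_T$ lie within $O(s)$ of one point $\om_0$ with $|\om_0|\leq1$.

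Let $\mathbf v(\om)=\partial_z\phi(0;(\om,1))$. By (H1), there is a bounded vector $G$, with last coordinate $1$, that is orthogonal to $\mathbf v(\om_0)$ and to all $\partial_j\mathbf v(\om_0)$. By (H2), after replacing $t$ by $-t$ if necessary, the matrix $H=(G\cdot\partial_i\partial_j\mathbf v(\om_0))$ is positive definite with eigenvalues $\sim1$. Introduce the variables
\[
\om=\om_0+sH^{-1/2}\wt\om,\qquad
\wt z=\bigl(sH^{-1/2}\nabla_\om(z\cdot\mathbf v)(\om_0),\ z\cdot\mathbf v(\om_0),\ s^2t\bigr).
\]
We can cover $B_R^{n+1}$ by $s^{-O(1)}$ sets of the form $z_0+\{z:|\wt z|\leq\wt R\}$ with $|z_0|\leq R$. If $|\wt z|\lesssim\wt R$, then $z=tG+O(Rs)$, and Taylor's formula gives
\[
\varphi(z_0+z,\om)-\varphi(z_0,\om)=z\cdot\mathbf v(\om)+O(R^2/\lambda)=\varphi_0(\wt z,\wt\om)+O(Rs^3).
\]
The error is still $O(Rs^3)$ after any number of differentiations in $\wt z/\wt R$ and $\wt\om$. Since $Rs^3\leq\wt R^{1-\kappa}$, this phase has the form \eqref{eq:phase} at scale $\wt R$.

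Absorb $e^{i\eta\varphi(z_0,\om)}$ into $\wh f$ by Lemma~\ref{lem:scale} with $r=R$, and again discard the distant packets. As in Lemma~\ref{lem:lorentz}, the substitution $\om\mapsto\wt\om$ turns the result into a packet sum at scale $\wt R$; the matrix $H^{-1/2}$ distorts the tests only by bounded factors. Thus $\mathcal F^\lambda f(z_0+z)$ is a constant $\sim s^{(n-1)/2}$ times a wave in $\wt z$, with energy $\lesssim E$ and density $\lessapprox D$. Applying Proposition~\ref{prop:model} and summing over the cover, we obtain
\[
\|\mathcal F^\lambda f\|_{L^p(B_R^{n+1})}\lessapprox s^{-O(1)}\bigl(ED^{p/2-1}\bigr)^{1/p}.
\]
This is the desired estimate. Its constant is uniform when $(\phi,a)$ ranges over a bounded subset of $C^\infty$ on which (H1) and (H2) hold uniformly. It therefore depends on only finitely many derivatives, since otherwise a diagonal sequence of counterexamples would form such a subset. This completes the proof of Theorem~\ref{thm:main}. \qed

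\begin{remark}
The same proof recovers the sharp estimate of \cite{GHLW} for odd $n\geq3$, with Theorem~\ref{thm:BD} as its only input. Take $p=2+8/(3n-3)$ and $\cN(B)=\emptyset$. The narrow part is acceptable because $(n-1)(p-2)\geq2$. In place of \eqref{eq:first}, use the bound $A\lesssim J^{O(1)}R$, which follows from Lemma~\ref{lem:refined} and $|T|\lesssim J^nR^{(n+1)/2}$. Since also $E\lesssim R$, the second alternative in \eqref{eq:alternative} gives $|X|\gtrsim J^{-O(1)}A^{(3n+1)/4}E$, and $(3n+1)/4=p/(p-2)$.
\end{remark}

\end{document}
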